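\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Genericity on curves: an elementary proof]{Birkhoff genericity on curves of affine lattices: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newtheorem*{out}{Structure of the paper}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
Fr\k{a}czek, Shi and Ulcigrai proved that almost every point on a
non-degenerate $C^1$-curve in the space of affine lattices
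$ASL_2(\R)/ASL_2(\Z)$ is Birkhoff generic for the geodesic flow. We give a
short proof of their theorem, valid for Lipschitz curves. It uses neither
the measure rigidity theorems of Ratner and Mozes, nor a contracting height
function, nor large deviation estimates. The only input from homogeneous
dynamics is the ergodicity of the geodesic flow on the modular surface.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a new proof of the Birkhoff genericity theorem of
Fr\k{a}czek, Shi and Ulcigrai \cite[Theorem~2.1]{FSU}. That theorem is the
common source of their results on billiards in ellipses with a barrier, on
periodic arrays of Eaton lenses and on the gaps of $\sqrt n$ modulo one. It
is stated in \S~\ref{sec:statement}. We do not consider the Oseledets
genericity theorems of \cite{FSU}, which take Birkhoff genericity as a
hypothesis.

\subsection{Curves of affine lattices}
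A function $\varphi:[0,1]\to\R$ determines a curve of affine lattices
\begin{equation}\label{eq:curve}
x_s=\{(p+qs+\varphi(s),\,q):p,q\in\Z\}\subset\R^2 .
\end{equation}
The question is whether, for almost every $s$, the orbit of $x_s$ under the
maps $\operatorname{diag}(e^t,e^{-t})$ equidistributes in the space of all
unimodular affine lattices. This space is a torus bundle over the space of
lattices. Equidistribution in the base is classical, so the problem lies in
the fibres. The obstruction comes from the torsion points of the fibres,
since those of any given order form a closed invariant set.

The proof in \cite{FSU} first shows that limit measures of a typical orbit
are invariant under the horocycle flow. Two hard steps follow. The theorems
of Mozes \cite{Mo} and Ratner \cite{Ra} reduce the problem to showing that
no mass accumulates on torsion points. This is then shown by constructing a
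height function, proving that it contracts on average and deducing a large
deviation estimate \cite[\S\S~6.5--6.6]{FSU}.

\subsection{Outline and structure of the paper}
We keep this plan and replace each of the two hard steps by a direct
argument.

\smallskip
The \emph{non-concentration on torsion points} reduces to showing that the
affine lattice seldom has a point close to the origin. Up to a bounded
error, the nearest point cannot spend more time leaving the origin than
approaching it, so it suffices to count the times of approach. At such a
time $t$ the parameter $s$ is within $2e^{-2t}$ of a discrete set. Unless
the underlying lattice has a short vector, this can happen for at most one
of $J$ equally spaced shifts of $s$. The lemma which gives horocycle
invariance also shows that all these shifts have the same time averages.
Hence the frequency of approach is $O(1/J)$, plus the frequency of short
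lattice vectors.

\smallskip
For the \emph{identification of the limit measure}, we view its fibre
measures as an $SL_2(\Z)$-equivariant family of measures on the torus and
average the family to a single measure $\nu$. By the Lebesgue
differentiation theorem, almost every member of the family is a limit of
images of $\nu$ under integer matrices supplied by Dirichlet's theorem.
Applied to points, this shows that $\nu$ has no atoms. Applied to
characters, and combined with Wiener's lemma, it shows that the fibre
measures are Lebesgue measure.

\begin{out}
Section~\ref{sec:result} contains the statement and a discussion of earlier
work. The whole proof is in \S~\ref{sec:proof}; the two arguments just
sketched occupy \S~\ref{sec:torsion} and \S~\ref{sec:rigidity}.
\end{out}

\section{The result on genericity along curves}\label{sec:result}

\begin{nota}
We write $\N=\{1,2,\ldots\}$ and $\T^2=\R^2/\Z^2$, and $\|\cdot\|$ is the
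maximum norm on $\R^2$. Vectors are columns, although we print them as
rows. The Fourier coefficients of a measure $\nu$ on $\T^2$ are
$\widehat\nu(k)=\int e^{2\pi i k\cdot\xi}\,d\nu(\xi)$ for $k\in\Z^2$.
\end{nota}

\subsection{Birkhoff genericity in the space of affine lattices}\label{sec:statement}
Let $Y=SL_2(\R)/SL_2(\Z)$ be the space of unimodular lattices
$\Lambda\subset\R^2$, and let $X=ASL_2(\R)/ASL_2(\Z)$ be the space of their
translates $\Lambda+v$. The group $SL_2(\R)$ acts on both spaces, and the
projection $\pi:X\to Y$, $\pi(\Lambda+v)=\Lambda$, is proper and
equivariant. Let $\mu_Y$ and $\mu_X$ be the Haar probability measures. Thus
$\mu_X$ is the integral over $\mu_Y$ of the Lebesgue probability measures
on the fibres $\R^2/\Lambda$. Put
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]
A point $x\in X$ is \emph{Birkhoff generic} if
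\[
\lim_{T\to\infty}\frac1T\int_0^TF(a_tx)\,dt=\int_XF\,d\mu_X
\quad\text{for every }F\in C_c(X).
\]
Birkhoff generic points of $(Y,\mu_Y)$ are defined in the same way. The
affine lattice \eqref{eq:curve} equals $u(s)\Z^2+(\varphi(s),0)$; it is the
coset denoted by $u_\varphi(s)\Gamma$ in \cite{FSU}.

\begin{thm}\label{thm:main}
Let $\varphi:[0,1]\to\R$ be a Lipschitz function. Then $x_s$ is Birkhoff
generic for almost every $s$ in the set
\[
E_\varphi=\{s\in[0,1]:\varphi(s)\notin\Q+\Q s\}.
\]
In particular, if $\varphi$ is of class $C^1$ and
$\{s:(s,\varphi(s))\in\mathcal L\}$ is a null set for every rational line
$\mathcal L\subset\R^2$, then $x_s$ is Birkhoff generic for almost every
$s\in[0,1]$.
\end{thm}

The second assertion is \cite[Theorem~2.1]{FSU}. It follows from the first
because there are only countably many rational lines.

\begin{rem}
The restriction to $E_\varphi$ is necessary, as observed in \cite{FSU}. If
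$\varphi(s)=\alpha+\beta s$ with $\alpha,\beta\in\Q$, then
$x_s=u(s)(\Z^2+(\alpha,\beta))-(0,\beta)$, so the orbit of $x_s$ is
asymptotic to the orbit of a torsion point.
\end{rem}

\subsection{Earlier work}
Elkies and McMullen \cite{EM} proved equidistribution of the translates by
$a_t$ of whole non-linear curves of the form \eqref{eq:curve}. The
pointwise theorem of \cite{FSU} was extended to higher dimensions by Zhang
\cite{Zh}, again by means of a mixed height function and the theorems of
Mozes and Ratner. In $SL_d(\R)/SL_d(\Z)$, Solan and Wieser \cite{SW} treat
non-degenerate analytic curves, and Shah and Yang \cite{SY} treat affine
subspaces. Both papers rely on Ratner's theorem. In \cite{SW} height
functions are already avoided, in favour of quantitative non-divergence and
a probabilistic lemma on families of intervals.

Several ideas used below come from elsewhere. The second moment argument
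for unipotent invariance in \S~\ref{sec:unipotent} is due to Chaika and
Eskin \cite{CE} and is also used in \cite{FSU}. We state it for arbitrary
functions of the parameter so that it can be applied a second time.
Comparing visits to a small and to a large neighbourhood, as we do in
\S~\ref{sec:torsion}, is the principle of the linearization method of Dani
and Margulis \cite{DM}, and following the logarithm of a distance is in the
spirit of additive Margulis functions (see e.g.\ \cite{So}).

The statement proved in \S~\ref{sec:rigidity} is a known consequence of
\cite{Mo,Ra}. Its proof borrows the use of Wiener's lemma from Burger's
treatment of $SL_d(\Z)$-invariant measures on the torus \cite{Bu}; see
\cite{BFLM} for a much deeper Fourier approach to stationary measures.
Formula \eqref{eq:limit} is an analogue of Furstenberg's limit measures
\cite{Fu}. Fourier expansion along the fibres of $X$ was used by
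Str\"ombergsson \cite{St}, together with bounds for Kloosterman sums, to
prove effective equidistribution. We need no exponential sum estimates, and
we obtain no rates. In particular, we do not recover the large deviation
estimate which serves as an intermediate step in \cite{FSU}.

\section{Proof of Birkhoff genericity}\label{sec:proof}
Extend $\varphi$ to an $M$-Lipschitz function on $\R$, where $M\geq1$, and
define $x_s$ by \eqref{eq:curve} for all real $s$. We will use the notation
\begin{align*}
\mu_{s,T}&=\frac1T\int_0^T\delta_{a_tx_s}\,dt,\\
P&=\{a_tu(r):t,r\in\R\},\\
X[n]&=\{\Lambda+v\in X:nv\in\Lambda\}\qquad(n\in\N).
\end{align*}
A \emph{limit measure at $s$} is a weak$^*$ limit of $\mu_{s,T_i}$, tested
against $C_c(X)$, along a sequence $T_i\to\infty$. Every limit measure is
$a_t$-invariant. By weak$^*$ compactness, $x_s$ is Birkhoff generic if
$\mu_X$ is the only limit measure at $s$.

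\subsection{Outline of the proof of Theorem~\ref{thm:main}}
In \S~\ref{sec:unipotent} we show that typical limit measures are
$P$-invariant and project to $\mu_Y$. In \S~\ref{sec:deduction} we deduce
the theorem from two propositions, which are proved in the last two
subsections. Apart from basic measure theory, we use Birkhoff's ergodic
theorem, the Lebesgue differentiation theorem, Dirichlet's approximation
theorem, the existence and uniqueness of fibre measures, and the ergodicity
of $a_t$ on $(Y,\mu_Y)$. For the last two see \cite[Chapters~5 and~9]{EW}.

\subsection{Projection to the base and unipotent invariance}\label{sec:unipotent}
The first lemma is classical.

\begin{lem}\label{lem:base}
For a.e.\ $s$ the lattice $\pi(x_s)=u(s)\Z^2$ is Birkhoff generic in $Y$.
\end{lem}

\begin{proof}
By ergodicity, $h\Z^2$ is Birkhoff generic for a.e.\ $h\in SL_2(\R)$. The
products $bu(s)$, with $b$ lower triangular, give smooth coordinates on an
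open subset of $SL_2(\R)$. By Fubini's theorem there is $b$ such that
$bu(s)\Z^2$ is Birkhoff generic for a.e.\ $s$. Now
$a_tu(s)=(a_tb^{-1}a_{-t})\,a_tbu(s)$, and $a_tb^{-1}a_{-t}$ converges in
$SL_2(\R)$ as $t\to\infty$. The limit preserves $\mu_Y$ and functions in
$C_c(Y)$ are uniformly continuous, so the lemma follows.
\end{proof}

The second lemma says that time averages do not notice a shift of the
parameter at the scale $e^{-2t}$.

\begin{lem}\label{lem:shift}
Let $(t,s)\mapsto f_t(s)$ be a bounded measurable real function on
$[0,\infty)\times\R$. Suppose that $f_t$ is $Ce^{2t}$-Lipschitz, with $C$
independent of $t$. Then for every $r\in\R$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(f_t(s+re^{-2t})-f_t(s)\big)\,dt=0
\quad\text{for a.e.\ }s\in[0,1].
\]
\end{lem}

\begin{proof}
Denote the integrand by $g_t(s)$ and its average over $t\in[0,T]$ by
$G_T(s)$. The functions $g_t$ are uniformly bounded and
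$2Ce^{2t}$-Lipschitz. For $l\geq t$ and $\delta=re^{-2l}$, a change of
variables gives
\[
\int_0^1g_t(s)g_l(s)\,ds
=\int_0^1\big(g_t(s-\delta)-g_t(s)\big)f_l(s)\,ds+O(|\delta|)
=O(e^{-2(l-t)}).
\]
Hence $\int_0^1G_T^2\,ds=O(1/T)$. So $\sum_{n\in\N}G_{n^2}^2$ is
integrable, and $G_{n^2}\to0$ a.e. Finally, $G_T-G_{n^2}=O(1/n)$ for
$n^2\leq T\leq(n+1)^2$.
\end{proof}

\begin{prop}\label{prop:invariance}
For a.e.\ $s\in[0,1]$, every limit measure $\mu$ at $s$ is a $P$-invariant
probability measure with $\pi_*\mu=\mu_Y$.
\end{prop}

\begin{proof}
Since $\pi$ is proper, Lemma~\ref{lem:base} gives $\pi_*\mu=\mu_Y$, and in
particular $\mu(X)=1$. By \eqref{eq:curve}, for all $r,s\in\R$ and
$t\geq0$,
\begin{equation}\label{eq:horocycle}
a_tx_{s+re^{-2t}}=u(r)a_tx_s+v\quad\text{for some $v\in\R^2$ with }
\|v\|\leq M|r|e^{-t}.
\end{equation}
Let $F\in C_c^\infty(X)$. Its derivative along any one-parameter subgroup
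is bounded, so $F(u(r)x+v)-F(x)=O(|r|+\|v\|)$ uniformly in $x$. In view of
\eqref{eq:horocycle}, the function $f_t(s)=F(a_tx_s)$ satisfies the
assumptions of Lemma~\ref{lem:shift}, and for fixed $r$ we have
$f_t(s+re^{-2t})=F(u(r)a_tx_s)+O(e^{-t})$. Therefore, for a.e.\ $s$, every
limit measure $\mu$ at $s$ satisfies
$\int F(u(r)x)\,d\mu(x)=\int F\,d\mu$. We apply this to all $r\in\Q$ and
to a countable set of functions $F$ which is uniformly dense in $C_c(X)$.
By continuity, $\mu$ is invariant under every $u(r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} assuming
Propositions~\ref{prop:torsion} and~\ref{prop:rigidity}}\label{sec:deduction}

\begin{prop}\label{prop:torsion}
For a.e.\ $s\in E_\varphi$, every limit measure $\mu$ at $s$ satisfies
$\mu(X[n])=0$ for all $n\in\N$.
\end{prop}

\begin{prop}\label{prop:rigidity}
Let $\mu$ be a $P$-invariant probability measure on $X$ such that
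$\pi_*\mu=\mu_Y$ and $\mu(X[n])=0$ for all $n\in\N$. Then $\mu=\mu_X$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:invariance} and~\ref{prop:torsion}, for a.e.\
$s\in E_\varphi$ every limit measure at $s$ satisfies the assumptions of
Proposition~\ref{prop:rigidity}, and so equals~$\mu_X$.
\end{proof}

\subsection{Non-concentration on torsion points}\label{sec:torsion}

\begin{proof}[Proof of Proposition~\ref{prop:torsion}]
The map $\Lambda+v\mapsto\Lambda+nv$ is continuous and proper, commutes
with $a_t$, and sends $X[n]$ into $X[1]$. It takes the curve defined by
$\varphi$ to the curve defined by $n\varphi$, and
$E_{n\varphi}=E_\varphi$. It is therefore enough to treat $n=1$. Note that
$X[1]$ is the zero set of the continuous function
$\rho(x)=\min_{v\in x}\|v\|$.

Put $\ell_{p,q}(s)=p+qs+\varphi(s)$, so that $a_tx_s$ consists of the
points
\begin{equation}\label{eq:points}
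\big(e^t\ell_{p,q}(s),\,e^{-t}q\big),\qquad p,q\in\Z.
\end{equation}
If $|q|\geq2M$, then $\ell_{p,q}$ has exactly one real zero $z_{p,q}$, and
\begin{equation}\label{eq:zero}
\tfrac12|q|\,|s-z_{p,q}|\leq|\ell_{p,q}(s)|\leq2|q|\,|s-z_{p,q}|
\quad\text{for all }s\in\R.
\end{equation}
Fix $J\in\N$, let $\vep=J^{-2}$, and define
\[
Z_t=\{z_{p,q}:2M\leq|q|\leq\vep e^t\},\qquad
f_t(s)=\max\{0,\,3-e^{2t}\dist(s,Z_t)\},
\]
with $f_t=0$ if $Z_t$ is empty. Then $0\leq f_t\leq3$ and $f_t$ is
$e^{2t}$-Lipschitz, so Lemma~\ref{lem:shift} applies.
\medskip

\noindent\textbf{Step 1: Reduction to times of approach.}
We claim that for every $s\in E_\varphi$,
\begin{equation}\label{eq:half}
\limsup_{T\to\infty}\mu_{s,T}(\{\rho<\vep\})
\leq2\limsup_{T\to\infty}\frac1T\int_0^Tf_t(s)\,dt.
\end{equation}
None of the points \eqref{eq:points} is zero, and only finitely many of
them come within $\vep$ of the origin during a bounded time interval. So
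\[
L(t)=\log\min\{\rho(a_tx_s),\vep\}
\]
is a finite, continuous, piecewise linear function. Outside a discrete set
of times, its slope is $\pm1$ if $\rho(a_tx_s)<\vep$ and is $0$ otherwise.
Let $T_\pm$ be the measure of the set of $t\in[0,T]$ at which the slope is
$\pm1$. Then $T_+-T_-=L(T)-L(0)\leq\log\vep-L(0)$, and hence
\[
T\mu_{s,T}(\{\rho<\vep\})=T_++T_-\leq2T_-+\log\vep-L(0).
\]
If the slope at $t$ is $-1$, then some pair $(p,q)$ satisfies
\[
e^t|\ell_{p,q}(s)|\leq e^{-t}|q|<\vep.
\]
Since $s\in E_\varphi$, the numbers $|\ell_{p,q}(s)|$ with $|q|<2M$ are
bounded away from zero. So once $t$ is large, this pair must have
$|q|\geq2M$. Then $z_{p,q}\in Z_t$, and \eqref{eq:zero} gives
$|s-z_{p,q}|\leq2e^{-2t}$, so that $f_t(s)\geq1$. Thus
$T_-\leq\int_0^Tf_t(s)\,dt+O(1)$ as $T\to\infty$, which proves
\eqref{eq:half}.
\medskip

\noindent\textbf{Step 2: Averaging over shifts.}
For $\delta>0$ let $Y_\delta\subset Y$ be the closed set of lattices having
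a non-zero vector of norm at most $\delta$. We claim that for all $s$ and
$t$,
\begin{equation}\label{eq:shifts}
\frac1J\sum_{j=0}^{J-1}f_t(s+6je^{-2t})
\leq\frac3J+3\cdot\mathbf 1_{Y_{24/J}}\big(a_tu(s)\Z^2\big).
\end{equation}
This is clear if at most one term of the sum is non-zero. The $j$-th term
is non-zero only if $Z_t$ meets the open interval with centre
$s+6je^{-2t}$ and radius $3e^{-2t}$, and these intervals are disjoint. So
if two terms are non-zero, there are two distinct points
$z_{p,q},z_{\tilde p,\tilde q}\in Z_t$ within $6Je^{-2t}$ of $s$. By
\eqref{eq:zero},
\[
e^t|\ell_{p,q}(s)|\leq e^t\cdot2\vep e^t\cdot6Je^{-2t}=\frac{12}J
\quad\text{and}\quad e^{-t}|q|\leq\vep\leq\frac{12}J,
\]
and likewise for $(\tilde p,\tilde q)$. Thus $a_tx_s$ has two distinct
points of norm at most $12/J$. Their difference lies in $a_tu(s)\Z^2$,
which proves \eqref{eq:shifts}.

Now average \eqref{eq:shifts} over $t\in[0,T]$. Applying
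Lemma~\ref{lem:shift} on the left and Lemma~\ref{lem:base} on the right, we
obtain
\[
\limsup_{T\to\infty}\frac1T\int_0^Tf_t(s)\,dt\leq\frac3J+3\mu_Y(Y_{24/J})
\quad\text{for a.e.\ }s\in[0,1].
\]
The set $\{\rho<\vep\}$ is open and contains $X[1]$. So by
\eqref{eq:half}, for a.e.\ $s\in E_\varphi$ every limit measure $\mu$ at
$s$ satisfies
\[
\mu(X[1])\leq\frac6J+6\mu_Y(Y_{24/J})\quad\text{for all }J\in\N.
\]
The sets $Y_{24/J}$ decrease to the empty set, and therefore
$\mu(X[1])=0$.
\end{proof}

\subsection{Identification of the limit measure}\label{sec:rigidity}
We recall Wiener's lemma: if a probability measure $\nu$ on $\T^2$ has no
atoms, then
\begin{equation}\label{eq:wiener}
\sum_{\|k\|\leq R}|\widehat\nu(k)|^2=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
Indeed, the mean of $e^{2\pi ik\cdot(\xi-\eta)}$ over $\|k\|\leq R$ is
bounded by one and tends to zero whenever $\xi\neq\eta$. Integrating it
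against $\nu\otimes\nu$ gives \eqref{eq:wiener}.

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
We will show that almost all fibre measures of $\mu$ are Lebesgue measure.
\medskip

\noindent\textbf{Step 0: The fibre measures.}
Write $\mu=\int_Y\mu_\Lambda\,d\mu_Y(\Lambda)$, where $\mu_\Lambda$ is a
probability measure on $\pi^{-1}(\Lambda)$. For $h\in SL_2(\R)$ let $\nu_h$
be the measure on $\T^2$ which corresponds to $\mu_{h\Z^2}$ under the
homeomorphism $\xi\mapsto h(\Z^2+\xi)$. By this definition,
\begin{equation}\label{eq:gamma}
\nu_{h\gamma^{-1}}=\gamma_*\nu_h\quad\text{for }\gamma\in SL_2(\Z).
\end{equation}
Each $b\in P$ preserves $\mu$, so the uniqueness of fibre measures gives
$\nu_{bh}=\nu_h$ for a.e.\ $h$. By Fubini's theorem, $\nu_h$ agrees a.e.\
with a measurable function of the coset $Ph$, that is, of the ray
$\R_{>0}\cdot h^{-1}(1,0)$. Let $\sigma_z$ be the value of this function on
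the ray through $(z,1)$. Then \eqref{eq:gamma} becomes
\begin{equation}\label{eq:equivariance}
\sigma_{\gamma(w)}=\gamma_*\sigma_w,\quad\text{where}\quad
\gamma=\begin{pmatrix}p'&p\\q'&q\end{pmatrix}\in SL_2(\Z),\quad
\gamma(w)=\frac{p'w+p}{q'w+q},
\end{equation}
for a.e.\ $w$ with $q'w+q>0$. Define a probability measure on $\T^2$ by
\[
\nu=\int_0^1\sigma_w\,dw.
\]
Since $\mu(X[n])=0$ for all $n$, we have $\nu(\Q^2/\Z^2)=0$.
\medskip

\noindent\textbf{Step 1: Recovering the fibre measures from $\nu$.}
Let $z$ be irrational and let $Q\in\N$. Dirichlet's theorem provides a
reduced fraction $p/q$ with
\begin{equation}\label{eq:dirichlet}
1\leq q\leq Q,\qquad\Big|z-\frac pq\Big|\leq\frac1{qQ}.
\end{equation}
To be definite, choose the least such $q$ and then the least $p$. Note that
$q\to\infty$ and $p/q\to z$ as $Q\to\infty$. Let
$\gamma_{z,Q}\in SL_2(\Z)$ be the unique matrix with second column $(p,q)$
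whose lower left entry $q'$ satisfies $0\leq q'<q$. We claim that for every
bounded Borel function $\psi$ on $\T^2$,
\begin{equation}\label{eq:limit}
\lim_{Q\to\infty}\int\psi(\gamma_{z,Q}\,\xi)\,d\nu(\xi)=\int\psi\,d\sigma_z
\quad\text{for a.e.\ }z\in\R.
\end{equation}
Put $c(z)=\int\psi\,d\sigma_z$ and $\gamma=\gamma_{z,Q}$. By
\eqref{eq:equivariance}, the integral on the left equals
$\int_0^1c(\gamma(w))\,dw$. We have $\gamma(0)=p/q$, and on $[0,1]$ the
derivative $(q'w+q)^{-2}$ of $\gamma(w)$ lies between $1/(4q^2)$ and
$1/q^2$. Together with \eqref{eq:dirichlet} this gives
\[
\int_0^1|c(\gamma(w))-c(z)|\,dw
\leq4q^2\int_{z-2/q^2}^{z+2/q^2}|c(y)-c(z)|\,dy.
\]
The right-hand side tends to zero if $z$ is a Lebesgue point of $c$, which
proves \eqref{eq:limit}.
\medskip

\noindent\textbf{Step 2: The measure $\nu$ has no atoms.}
Suppose that $\nu(\{\xi\})>0$ for some $\xi=(\xi_1,\xi_2)$. Then
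$\sigma_z(\{\xi\})>0$ for a set of $z$ of positive measure. By
\eqref{eq:limit} with $\psi=\mathbf 1_{\{\xi\}}$, there is an irrational
$z$ for which $\nu(\{\gamma_{z,Q}^{-1}\xi\})$ tends to a positive limit.
Only finitely many atoms of $\nu$ have mass greater than half of this
limit. Hence $\gamma_{z,Q}^{-1}\xi$ is constant along a sequence
$Q_i\to\infty$.

Let $p_i/q_i$ be the corresponding fractions. The first coordinate of
$\gamma_{z,Q_i}^{-1}\xi$ is $q_i\xi_1-p_i\xi_2$, so all the vectors
$(p_i,q_i)$ lie in one coset of the group
\[
N=\{(p,q)\in\Z^2:q\xi_1-p\xi_2=0\text{ in }\R/\Z\}.
\]
Since $q_i\to\infty$ and $p_i/q_i\to z\notin\Q$, these vectors do not lie
on a line of rational direction. Therefore $N$ has rank two, and so
$\xi\in\Q^2/\Z^2$. This contradicts $\nu(\Q^2/\Z^2)=0$.
\medskip

\noindent\textbf{Step 3: Vanishing of Fourier coefficients.}
Fix $d\in\N$. Taking $\psi(\xi)=e^{2\pi id\xi_2}$ in \eqref{eq:limit}, we
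get
\[
\widehat{\sigma}_z(0,d)=\lim_{Q\to\infty}\widehat\nu(dq',dq)
\quad\text{for a.e.\ }z,
\]
where $(q',q)$ is the bottom row of $\gamma_{z,Q}$. Let $I\subset\R$ be an
interval of length one. The pair $(q',q)$ determines $p/q$ modulo one,
because $pq'\equiv-1\pmod q$. So by \eqref{eq:dirichlet}, the set of
$z\in I$ for which $\gamma_{z,Q}$ has a given bottom row $(q',q)$ has
measure at most $2/(qQ)$. By bounded convergence,
\[
\int_I|\widehat{\sigma}_z(0,d)|^2\,dz\leq\limsup_{Q\to\infty}
\sum_{q=1}^Q\frac2{qQ}\sum_{q'=0}^{q-1}|\widehat\nu(dq',dq)|^2.
\]
Let $\delta>0$. The terms with $q\leq\delta Q$ contribute at most
$2\delta$. The other terms contribute at most
\[
\frac2{\delta Q^2}\sum_{\|k\|\leq dQ}|\widehat\nu(k)|^2,
\]
which tends to zero by Step~2 and \eqref{eq:wiener}. As $\delta$ and $I$
are arbitrary, $\widehat{\sigma}_z(0,d)=0$ for a.e.\ $z\in\R$.

In other words, $\widehat{\nu}_h(0,d)=0$ for a.e.\ $h$ such that
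$h^{-1}(1,0)$ lies in the upper half-plane. By \eqref{eq:gamma} with
$\gamma=-Id$, replacing $h$ by $-h$ conjugates the Fourier coefficients, so
the same holds for a.e.\ $h\in SL_2(\R)$. Every non-zero $k\in\Z^2$ is $d$
times the bottom row of $\gamma$, for some $d\in\N$ and
$\gamma\in SL_2(\Z)$. Using \eqref{eq:gamma} once more, we obtain
\[
\widehat{\nu}_h(k)=\widehat{\nu}_{h\gamma^{-1}}(0,d)=0
\quad\text{for a.e.\ }h.
\]
Thus $\nu_h$ is Lebesgue measure for a.e.\ $h$, and $\mu=\mu_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFLM} J.~Bourgain, A.~Furman, E.~Lindenstrauss, S.~Mozes,
\emph{Invariant measures and stiffness for non-Abelian groups of toral
automorphisms}, C.~R. Math. Acad. Sci. Paris \textbf{344} (2007), 737--742.

\bibitem{Bu} M.~Burger, \emph{Kazhdan constants for $SL(3,\Z)$}, J. Reine
Angew. Math. \textbf{413} (1991), 36--67.

\bibitem{CE} J.~Chaika, A.~Eskin, \emph{Every flat surface is Birkhoff and
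Oseledets generic in almost every direction}, J. Mod. Dyn. \textbf{9}
(2015), 1--23.

\bibitem{DM} S.~G.~Dani, G.~A.~Margulis, \emph{Limit distributions of
orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math.
\textbf{16}, Part~1 (1993), 91--137.

\bibitem{EW} M.~Einsiedler, T.~Ward, \emph{Ergodic theory with a view
towards number theory}, Graduate Texts in Mathematics \textbf{259},
Springer, 2011.

\bibitem{EM} N.~D.~Elkies, C.~T.~McMullen, \emph{Gaps in $\sqrt n$ mod $1$
and ergodic theory}, Duke Math. J. \textbf{123} (2004), 95--139.

\bibitem{FSU} K.~Fr\k{a}czek, R.~Shi, C.~Ulcigrai, \emph{Genericity on
curves and applications: pseudo-integrable billiards, Eaton lenses and gap
distributions}, J. Mod. Dyn. \textbf{12} (2018), 55--122; arXiv:1508.03946.

\bibitem{Fu} H.~Furstenberg, \emph{Noncommuting random products}, Trans.
Amer. Math. Soc. \textbf{108} (1963), 377--428.

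\bibitem{Mo} S.~Mozes, \emph{Epimorphic subgroups and invariant measures},
Ergodic Theory Dynam. Systems \textbf{15} (1995), 1207--1210.

\bibitem{Ra} M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of
Math. (2) \textbf{134} (1991), 545--607.

\bibitem{SY} N.~A.~Shah, P.~Yang, \emph{Birkhoff genericity on affine
subspaces in horospheres}, arXiv:2606.08199.

\bibitem{So} O.~N.~Solan, \emph{Critical exponent gap and leafwise
dimension}, arXiv:2404.00700.

\bibitem{SW} O.~N.~Solan, A.~Wieser, \emph{Birkhoff generic points on
curves in horospheres}, arXiv:2301.10671.

\bibitem{St} A.~Str\"ombergsson, \emph{An effective Ratner equidistribution
result for $SL(2,\R)\ltimes\R^2$}, Duke Math. J. \textbf{164} (2015),
843--902.

\bibitem{Zh} H.~Zhang, \emph{Genericity on submanifolds and application to
universal hitting time statistics}, arXiv:2105.11068.

\end{thebibliography}

\end{document}
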